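\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\bt}{\mathrm{bt}}

\title{On the Book Thickness of Complete Bipartite Graphs: Exact and Asymptotic Results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{On the Book Thickness of Complete Bipartite Graphs}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The book thickness of $K_{m,n}$ has been open since the work of Bernhart and Kainen in 1979. It is at most $m$, and the least $n$ for which it equals $m$ is known to be $m^2/4+O(m^{7/4})$. We show that this threshold is exactly $\lfloor m^2/4\rfloor+1$ for all sufficiently large $m$. This yields the exact $k$-page crossing number of $K_{k+1,n}$ for every $n$ and all sufficiently large $k$, previously known for $k\le 6$. Below the threshold, we prove that the book thickness is $m-(\frac14+o(1))m^2/n$ for $m^{3/2}\ll n\ll m^2$, and that this formula fails for $m\ll n\ll m^{3/2}$.
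\end{abstract}

\section{Introduction}

In a \emph{$k$-page book drawing} of a graph $G$, the vertices lie on a circle and each edge is a chord assigned to one of $k$ \emph{pages}. Two edges \emph{cross} if their four endpoints are distinct and alternate around the circle. The \emph{$k$-page crossing number} $\nu_k(G)$ is the least number of crossing pairs on a common page, over all such drawings. A drawing with no such pair is a \emph{$k$-page book embedding}, and the \emph{book thickness} $\bt(G)$ is the least $k$ for which one exists.

Bernhart and Kainen~\cite{BK} determined the book thickness of complete graphs and left open that of complete bipartite graphs. Let $m\le n$. Giving one page to each vertex of the smaller side shows that $\bt(K_{m,n})\le m$, and they proved equality for $n>m^2-m$. Muder, Weaver, and West~\cite{MWW} showed that $\bt(K_{m,n})\le\lceil(2m+n)/4\rceil$. Enomoto, Nakamigawa, and Ota~\cite{ENO} proved that $\bt(K_{n,n})\le\lfloor 2n/3\rfloor+1$. They also embedded $K_{m,\lfloor m^2/4\rfloor}$ in $m-1$ pages, and showed that the least $n$ with $\bt(K_{m,n})=m$ is $m^2/4+O(m^{7/4})$. De Klerk, Pasechnik, and Salazar~\cite{KPS} verified, with the help of a computer, that this threshold is $\lfloor m^2/4\rfloor+1$ for $3\le m\le7$. From this they derived the value of $\nu_k(K_{k+1,n})$ for $k\le 6$. To our knowledge, both questions have remained open for all larger values.

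Our approach is partly prompted by the work of Bhore, Da Lozzo, Montecchiani, and N\"ollenburg~\cite{BDMN} on upward book embeddings. In their hardness proof, pairwise crossing edges occupy a prescribed number of pages and thereby confine other edges to the remaining ones. In their kernel, vertices with a common neighborhood are compared by the pages that their edges use. We use the first of these ideas, although we need no statement from~\cite{BDMN}. Instead of building pairwise crossing edges into a gadget, we find them in every nearly optimal embedding of $K_{m,n}$. They force a vertex of the larger side to put two edges on one page, and we count exactly how often this can happen.

\paragraph{Contributions.}
For $1\le s<m$, let $N(m,s)$ be the largest $n$ such that $\bt(K_{m,n})\le m-s$. Our main result is that
\[N(m,1)=\lfloor m^2/4\rfloor\]
for all sufficiently large $m$ (Theorem~\ref{thm:exact}). It determines $\nu_k(K_{k+1,n})$ for every $n$ and all sufficiently large $k$ (Corollary~\ref{cor:cr}). We do not compute how large $m$ has to be, so finitely many cases of the threshold problem remain open.

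On the way, we prove that $N(m,s)=m^2/(4s)+O(m^{3/2})$, uniformly in $s$ (Theorem~\ref{thm:asym}). This gives the asymptotic value of $m-\bt(K_{m,n})$ for $m^{3/2}\ll n\ll m^2$. A new construction shows that neither the error term nor the lower end of this range can be improved (Theorem~\ref{thm:third}). The constructions are in Section~\ref{se:upper} and the lower bounds in Section~\ref{se:lower}.

\section{Preliminaries}

Asymptotic notation refers to $m\to\infty$, and $f\ll g$ means $f=o(g)$. All orders are clockwise.

\paragraph{Gaps.}
We call the $m$ vertices of one side of $K_{m,n}$ \emph{black}, and the other $n$ \emph{white}. The black vertices cut the circle into $m$ arcs, called \emph{gaps}. The \emph{weight} of a gap, or of a set of gaps, is the number of white vertices in it.

\paragraph{Twists.}
A \emph{twist} is a set of pairwise crossing edges. In a book embedding, its edges lie on distinct pages. We obtain twists as follows.

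\begin{lemma}\label{lem:twist}
Let $A_1,\dots,A_{2h}$ be vertex sets lying in disjoint arcs, in this cyclic order. Suppose that, for each $i\le h$, one of $A_i,A_{i+h}$ is black and the other is white and at least as large. Then there is a twist on these sets with one edge at each of their black vertices.
\end{lemma}
\begin{proof}
Discard white vertices until $|A_i|=|A_{i+h}|$ for all $i$. For each $j$, join the $j$-th vertex of $A_1\cup\dots\cup A_h$ to the $j$-th vertex of $A_{h+1}\cup\dots\cup A_{2h}$. \qed
\end{proof}

In particular, in an embedding with fewer than $m$ pages, every gap has weight less than $m$.

\paragraph{Staircases.}
Let white vertices $x_1,\dots,x_r$ and black vertices $y_1,\dots,y_{r+s}$ appear in this cyclic order. For $t<t'$, the edges $x_ty_j$ and $x_{t'}y_{j'}$ cross if and only if $j<j'$. For $1\le i\le r$, the \emph{$i$-th staircase} consists of the edges
\[
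x_ty_{i+s}\ \ (t<i),\qquad x_iy_j\ \ (i\le j\le i+s),\qquad x_ty_i\ \ (t>i).
\]
As its white endpoint advances, its black endpoint recedes from $y_{i+s}$ to $y_i$, so it has no crossing. The $r$ staircases partition the edges between the two sets.

\section{Upper Bounds on the Book Thickness}\label{se:upper}

This section gives two embeddings in $m-s$ pages. The first accommodates about $m^2/(4s)$ white vertices. The second extends it to about $m^2/(3s)$ white vertices when $\sqrt m\ll s\ll m$.

\subsection{Groups of One Size}

Layouts with equal groups of consecutive vertices go back to~\cite{MWW}, and for $s=1$ the next lemma gives the bound of~\cite{ENO}. We include the construction because we use its details later.

\begin{lemma}\label{lem:basic}
For all positive integers $q,r,s$, we have $N(qs+r,s)\ge qr$.
\end{lemma}
\begin{proof}
Let $a=(q-1)s$. First place black vertices $u_1,\dots,u_{r+s}$. Then place groups $W_1,\dots,W_q$ of $r$ white vertices each, with $s$ black vertices between any two consecutive groups. Call the latter $v_1,\dots,v_a$, in order. We use $a+r$ pages.
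\begin{itemize}
\item The $i$-th staircase between $W_g$ and $u_1,\dots,u_{r+s}$ goes to page $(g-1)s+i$.
\item The \emph{backward fan} of $v_j$, consisting of its edges to the earlier groups, goes to page $j+r$.
\item The \emph{forward fan} of $v_j$, consisting of its edges to the later groups, goes to page $j$.
\end{itemize}
The staircases on page $j$ belong to consecutive groups, and each starts at the black vertex where the previous one ends. Hence they do not cross. Their groups lie after $v_{j-r}$ and before $v_j$, whenever these vertices exist. So the fans on page $j$ cross neither the staircases nor each other. \qed
\end{proof}

Choosing for $q$ an integer nearest to $m/(2s)$, we obtain
\begin{equation}\label{eq:lower}
N(m,s)\ge \frac{m^2}{4s}-\frac s4\qquad\text{and}\qquad N(m,1)\ge\lfloor m^2/4\rfloor .
\end{equation}

\subsection{Groups of Two Sizes}

We now append smaller white groups, whose staircases also use $v_1,\dots,v_a$.

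\begin{lemma}\label{lem:two}
Let $q,\rho,s,T$ be positive integers such that $q\le\rho$, $s\le T$, and $\rho+1$ divides $s$. Then
\[N\big((\rho+1)s+T,\,s\big)\ \ge\ q(\rho+1-q)s+\rho(T-s+1).\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:basic} with $r=(\rho+1-q)s$, and call the resulting vertices and pages \emph{old}. Read the circle starting at $u_1$. Divide the $(\rho+1)s$ old black vertices into $s$ \emph{cells} of $\rho+1$ consecutive ones. Since $\rho+1$ divides $r$ and $s$, each old white group directly follows a cell. Let $h=a/(\rho+1)$. The vertices $u_i$ fill the first $s-h$ cells, and the vertices $v_j$ fill the other $h$.

After the old vertices, place new black vertices $z_1,\dots,z_T$. For $s\le t\le T$, place a group $X_t$ of $\rho$ new white vertices directly after $z_t$. The numbers of vertices are as claimed, and we have $\rho s+T$ pages available.

\smallskip\noindent\textit{Edges with a new endpoint.}
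For $1\le e\le s$ and $1\le i\le\rho$, assign them as follows.
\begin{itemize}
\item The $i$-th staircase between $X_t$ and cell $e$ goes to page $t+(e-1)\rho+i$.
\item The edges from $z_t$ to the old white group directly after cell $e$, if there is one, go to page $t+e\rho$.
\item The edges from $z_t$ to earlier new white vertices go to page $t+\rho s$, and those to later ones go to page $t$.
\end{itemize}
Consider the edges between new and old vertices on page $\tau$. As their new endpoint advances, their old endpoint recedes, so they do not cross. Their new endpoints lie neither before $z_{\tau-\rho s}$ nor after $z_\tau$. Hence the edges of the third kind cause no crossing either.

\smallskip\noindent\textit{Edges with two old endpoints.}
Let $b_1,\dots,b_{\rho s}$ be the old black vertices that are not first in their cell. Thus $b_\tau$ is the $(\tau+\lceil\tau/\rho\rceil)$-th old black vertex, and it is one of the $v_j$ exactly when $\tau>r+h$. An \emph{anchor} of a page is an old endpoint of an edge assigned to that page above. We distribute the old pages in three steps.

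First, suppose that $v_j=b_\tau$. No anchor of page $\tau$ lies after $v_j$, so we put the forward fan of $v_j$ there. The other edges of old page $j$ lie entirely before the cell of $v_j$. No anchor of page $\tau+T$ lies before that cell, so we put them there. If a page receives edges of both kinds, they lie in disjoint intervals. This step uses only pages with index greater than $r+h$.

Second, there are $h$ old pages $j\le a$ for which $v_j$ is first in its cell. We put them on pages $1,\dots,h$, which have no anchors because $h<s$.

Third, for $1\le i\le r$, old page $a+i$ has no endpoint before $u_i$. The anchors of page $h+i$, if any, come from staircases with $t\ge s$. They lie no later than $b_{h+i-s}$, whose position among the old black vertices is at most $(h+i-s)+(s-h)=i$. So we put old page $a+i$ on page $h+i$. \qed
\end{proof}

\begin{theorem}\label{thm:third}
If $m\ll n\ll m^{3/2}$, then $\bt(K_{m,n})\le m-(\frac13-o(1))\,m^2/n$.
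\end{theorem}
\begin{proof}
Fix $0<\varepsilon<1$. Let $s_0=(1-\varepsilon)m^2/(3n)$ and $\rho+1=\lfloor 2m/(3s_0)\rfloor$, so that $1\ll\rho\ll s_0\ll m$. Let $s$ be the largest multiple of $\rho+1$ not exceeding $s_0$. Then $s=(1-o(1))s_0$. Lemma~\ref{lem:two}, with $q=\lfloor\rho/2\rfloor$ and $T=m-(\rho+1)s$, gives
\[N(m,s)\ge\Big(\frac19+\frac29-o(1)\Big)\frac{m^2}{s}\ge n\]
for large $m$. \qed
\end{proof}

\section{Lower Bounds on the Book Thickness}\label{se:lower}

We first bound $N(m,s)$ by finding a large twist (Section~\ref{sse:asym}). For $s=1$, the same argument describes all nearly optimal embeddings, which leads to the exact threshold (Section~\ref{sse:exact}) and to the crossing numbers (Section~\ref{sse:cr}).

\subsection{The Asymptotic Bound}\label{sse:asym}

Fix an $(m-s)$-page book embedding of $K_{m,n}$, and let $p=\lceil\sqrt m\,\rceil$. A gap is \emph{rich} if its weight is at least $p$. The other gaps have total weight $O(m^{3/2})$, so we may assume that a rich gap exists. The rich gaps divide the black vertices into \emph{runs}.

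Given a real $d\ge p$, let $\lambda$ be the maximum of $\lceil |P|/d\rceil$ over all runs $P$. A gap is \emph{dense} if, for each $1\le j\le\lambda$, the $j$ consecutive gaps starting with it have weight at least $jd$. Dense gaps are rich.

\begin{lemma}\label{lem:dense}
If $\sum_P(\lceil|P|/d\rceil-1)<s$, where $P$ ranges over the runs, then the dense gaps have total weight $O(m^{3/2})$.
\end{lemma}
\begin{proof}
It suffices to show that, among any $p$ consecutive gaps, the dense ones have weight at most $5m$. Suppose otherwise, and let $\gamma$ and $\gamma'$ be the first and the last dense gap among them. The dense gaps strictly between $\gamma$ and $\gamma'$ have weight more than $3m$.

List the runs met when going clockwise from $\gamma'$ to $\gamma$. We assign them, in this order, to disjoint segments $S_1,S_2,\dots$ of consecutive gaps. Let $P$ be the first unassigned run. The next segment starts at the first dense gap after the previous segment, or after $\gamma$ in the case of $S_1$. It ends as soon as its weight reaches $|P|$, so it has at most $\lceil|P|/d\rceil$ gaps. We assign to it $P$ and as many of the following runs as possible, subject to their total size not exceeding its weight.

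We claim that every segment ends before $\gamma'$. Otherwise, let $S_i$ be the first that does not. Since $\gamma'$ is dense, $S_i$ contains it, and the part of $S_i$ before $\gamma'$ has weight less than $m$. The weight of each earlier segment is less than the size of its own runs plus the size of the next run. So the earlier segments have total weight at most $2m$. Every dense gap strictly between $\gamma$ and $\gamma'$ has now been counted, contradicting the weight of more than $3m$.

Let $S_1,\dots,S_h$ be all the segments. Let $G_i$ be the union of the runs assigned to $S_i$, and let $\delta_i$ be the rich gap between $G_i$ and $G_{i+1}$. Let $B_0,\dots,B_h$ be the sets of black vertices between consecutive members of $\gamma,S_1,\dots,S_h,\gamma'$. Each $B_i$ has at most $p$ vertices. The following two rows, read one after the other, are in cyclic order:
\[
\begin{array}{ccccccc}
\gamma & B_0 & S_1 & B_1 & \cdots & B_{h-1} & S_h\\[2pt]
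B_h & \gamma' & G_1 & \delta_1 & \cdots & \delta_{h-1} & G_h
\end{array}
\]
Here gaps and segments stand for their white vertices. In each column, the white set is at least as large as the black one. By Lemma~\ref{lem:twist}, a twist covers all black vertices except those interior to a segment. Fewer than $s$ are missed, so this twist has more than $m-s$ edges, a contradiction. \qed
\end{proof}

\begin{theorem}\label{thm:asym}
Uniformly for $1\le s<m$, we have $N(m,s)=m^2/(4s)+O(m^{3/2})$. Consequently, if $m^{3/2}\ll n\ll m^2$, then
\[\bt(K_{m,n})=m-\Big(\frac14+o(1)\Big)\frac{m^2}{n}.\]
\end{theorem}
\begin{proof}
By~\eqref{eq:lower}, it remains to bound $n$ in the embedding fixed above. Call a run \emph{long} if it has more than $p$ vertices. There are at most $m/p$ long runs. Let $C$ be their total size, and set $d=\max\{p,C/s\}$. Only long runs contribute to the sum in Lemma~\ref{lem:dense}, and each contributes less than $|P|/d$. So the lemma applies.

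We still have to count the white vertices in gaps that are rich but not dense. Scan the circle once. Whenever such a gap is not yet covered, cover it by a segment that starts with it, has $j\le\lambda$ gaps, and has weight less than $jd$. These segments are disjoint, except that the last may wrap around by fewer than $\lambda$ gaps. As they start at rich gaps, they cover at most $\lambda-1$ of the $|P|-1$ interior gaps of each long run $P$. Their total length is therefore at most $m-C+\lambda(m/p+1)$. Since $d\lambda\le2m$, we get
\[n\le d(m-C)+O(m^{3/2})\le \frac{m^2}{4s}+O(m^{3/2}).\]
The second statement follows, because $m-\bt(K_{m,n})$ is the largest $s$ with $n\le N(m,s)$. \qed
\end{proof}

The uniform error term is best possible. Indeed, Lemma~\ref{lem:two} with $s=\rho+1$, $q=\lfloor\rho/2\rfloor$, and $T=\lfloor s^2/2\rfloor$ gives $N(m,s)\ge(\frac13-o(1))m^2/s$ with $s=\Theta(\sqrt m)$.

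\subsection{The Exact Threshold}\label{sse:exact}

Let $O$ be a set of $c$ black vertices. The \emph{excess} of a white vertex $w$, with respect to $O$, is $c$ minus the number of pages used by the edges from $w$ to $O$. The next lemma supplies the exact count.

\begin{lemma}\label{lem:excess}
In a $k$-page book embedding of $K_{m,n}$, let white vertices $w_1,\dots,w_\ell$ and the vertices $u_1,\dots,u_c$ of $O$ appear in this cyclic order, with $\ell\ge2c-2$. Then the total excess of $w_c,\dots,w_{\ell-c+1}$ is at most $(k-c)(c-1)$.
\end{lemma}
\begin{proof}
The edges $w_iu_i$ with $1\le i\le c-1$ form a twist, and so do the edges $w_{\ell-c+i}u_i$ with $2\le i\le c$. For a page $\pi$, let $f(\pi)=i$ if $\pi$ contains the edge of the first twist at $u_i$, and $f(\pi)=c$ if it contains no edge of that twist. Define $g(\pi)$ from the second twist in the same way, with default value $1$.

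Since $\pi$ has no crossing, $g(\pi)\le f(\pi)$. For the same reason, the neighbors on $\pi$ of $w_c,\dots,w_{\ell-c+1}$ in $O$ have indices in $[g(\pi),f(\pi)]$, and the intervals spanned by these indices for different white vertices have disjoint interiors. A white vertex with $j\ge1$ such neighbors gains excess $j-1$ from $\pi$, and its interval has length at least $j-1$. The total excess is thus at most
\[\sum_\pi\big(f(\pi)-g(\pi)\big)=\Big(kc-\binom c2\Big)-\Big(k+\binom c2\Big)=(k-c)(c-1).\]
\qed
\end{proof}

For the rest of this subsection, suppose that for arbitrarily large $m$ there is an $(m-1)$-page book embedding of some $K_{m,n}$ with $n>m^2/4$. We work along such a sequence of embeddings, with $m$ large. Let $\theta=\lfloor m/100\rfloor$, and call a gap \emph{heavy} if its weight is at least $2\theta$.

\begin{lemma}\label{lem:structure}
There is a set $O$ of $c=m/2+o(m)$ consecutive black vertices with the following properties.
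\begin{enumerate}
\item[(i)] No gap interior to $O$ is heavy, and these gaps have total weight $o(m^2)$.
\item[(ii)] The gaps directly before and after $O$ are heavy.
\item[(iii)] All but $o(m)$ of the gaps not interior to $O$ have weight at least $0.4m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be a longest run. Apply Lemma~\ref{lem:dense} with $s=1$ and $d=\max\{p,|P|\}$. Here $\lambda=1$, so the gaps of weight at least $d$ have total weight $O(m^{3/2})$. The same bound holds for the gaps that are not rich. As $n>m^2/4$, it follows that $d=|P|$.

Let the \emph{shortfall} of a gap of weight $w$ be $\max\{d-w,0\}$. The $m-d+1$ gaps not interior to $P$ have total shortfall at most
\[(m-d+1)d-n+O(m^{3/2})\le-(d-m/2)^2+O(m^{3/2}).\]
Shortfalls are nonnegative. Hence $d=m/2+o(m)$, and only $O(\sqrt m)$ of these gaps have weight below $0.4m$. Extend $P$ in both directions up to the nearest heavy gaps. This adds $O(\sqrt m)$ vertices and gives the required set $O$. \qed
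\end{proof}

Let $a=m-c$. Let $v_1,\dots,v_a$ be the black vertices outside $O$, in order. Number the gaps not interior to $O$ by $0,\dots,a$, so that $v_j$ lies between gaps $j-1$ and $j$. From now on, excess is taken with respect to $O$.

The first $\theta$ white vertices of gap $0$ are \emph{early}, and the last $\theta$ of gap $a$ are \emph{late}. All other white vertices of gaps $0,\dots,a$ are \emph{ordinary}. One of these gaps is \emph{central} if at least $200$ heavy gaps have a smaller number and at least $200$ have a larger number. By Lemma~\ref{lem:structure}, all but $o(m)$ of the gaps $0,\dots,a$ are central. The central gaps therefore have total weight at least $m^2/4-o(m^2)$.

We now find the twists that confine the edges going to $O$.

\begin{lemma}\label{lem:cover}
Let $h\le h'$ be central gaps. There is a twist with one edge at each of $v_1,\dots,v_h,v_{h'+1},\dots,v_a$, such that each of its edges separates the gaps $h,\dots,h'$ from the arc spanned by $O$. Moreover, its edge at $v_{h'+1}$ can be replaced by the edge from $v_{h'+1}$ to any early vertex.
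\end{lemma}
\begin{proof}
Choose heavy gaps
\[0=\alpha_1<\dots<\alpha_{200}<h\qquad\text{and}\qquad h'<\beta_1<\dots<\beta_{200}=a\]
such that, with $\alpha_{201}=h$ and $\beta_0=h'$, consecutive terms of each sequence differ by at most $\theta$. This is possible by Lemma~\ref{lem:structure}. Indeed, steps of length between $\theta/2$ and $\theta$ require at most $2a/\theta+2<200$ gaps on each side, and centrality lets us add further heavy gaps until there are exactly $200$.

Pair the last $\theta$ white vertices of gap $\alpha_i$ with the black vertices between gaps $\beta_{i-1}$ and $\beta_i$. Pair the black vertices between gaps $\alpha_i$ and $\alpha_{i+1}$ with the white vertices of gap $\beta_i$. Lemma~\ref{lem:twist} yields the twist. Reading from gap $0$, its first endpoint is the one joined to $v_{h'+1}$. All early vertices precede this endpoint, which proves the last statement. \qed
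\end{proof}

Call $v_j$ \emph{mixed} if its edges to the early vertices use at least two pages.

\begin{lemma}\label{lem:mixed}
The edges between $O$ and any one central gap use at most $c-1$ pages. Furthermore, only $o(m)$ vertices are mixed.
\end{lemma}
\begin{proof}
Let $h$ be central, and apply Lemma~\ref{lem:cover} with $h'=h$. The twist has $a$ edges, and each crosses every edge between gap $h$ and $O$. This leaves $m-1-a=c-1$ pages for the latter edges. So every white vertex of gap $h$ has excess at least $1$.

If $v_{h+1}$ is mixed, two of its edges to early vertices lie on different pages, and either can serve in the twist. Then $a+1$ pages are excluded, and every white vertex of gap $h$ has excess at least $2$.

Apply Lemma~\ref{lem:excess} to the white vertices of the central gaps. There are at least $m^2/4-o(m^2)$ of them. Apart from $2c-2$ of them, they have total excess at most $(a-1)(c-1)\le m^2/4$. Hence only $o(m^2)$ of them have excess at least $2$. It follows that $v_{h+1}$ is mixed for only $o(m)$ gaps $h$ that are central and heavy. There are only $o(m)$ other gaps among $0,\dots,a$. \qed
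\end{proof}

Near gaps $0$ and $a$, there may be too few white vertices to form the twist of Lemma~\ref{lem:cover}. The scarcity of mixed vertices makes up for this.

\begin{lemma}\label{lem:ordinary}
For every $0\le g\le a$, the edges between $O$ and the ordinary vertices of gap $g$ use at most $c-1$ pages. In particular, gap $g$ has at most $c-1$ ordinary vertices, and each has excess at least $1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mixed}, we may assume that $g$ is not central. Reversing the circle exchanges early and late vertices and preserves all our assumptions. So we may assume that $g=o(m)$. Consider three sets of edges:
\begin{itemize}
\item $E_1$, the edges between $O$ and the ordinary vertices of gap $g$;
\item $E_2$, a twist joining $v_1,\dots,v_g$ to $g$ late vertices;
\item $E_3$, the edges between the early vertices and $v_{g+1},\dots,v_a$.
\end{itemize}
Any two edges from different sets cross. We show that $E_3$ uses at least $a-g$ pages.

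Call an early vertex \emph{interior} if it is neither the first nor the last early vertex. For $j\ne j'$, an edge from an interior early vertex to $v_j$ crosses the edge from $v_{j'}$ to the first or to the last early vertex. Let $\mu$ be the number of mixed vertices among $v_{g+1},\dots,v_a$. Each of the other $a-g-\mu$ vertices has all its edges of $E_3$ on one page. By the observation just made, these pages are distinct, and none contains an edge from an interior early vertex to a mixed vertex. Since $\mu\le\theta-2$ by Lemma~\ref{lem:mixed}, such edges of $E_3$ include a twist of size $\mu$. So $E_3$ uses at least $a-g$ pages.

Thus $E_1$ uses at most $m-1-g-(a-g)=c-1$ pages. Finally, $c$ ordinary vertices in gap $g$ would give a twist of size $c$ in $E_1$. \qed
\end{proof}

These lemmas determine the threshold.

\begin{theorem}\label{thm:exact}
For all sufficiently large $m$ and all $n$, we have $\bt(K_{m,n})=m$ if and only if $n>\lfloor m^2/4\rfloor$.
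\end{theorem}
\begin{proof}
By~\eqref{eq:lower}, it suffices to rule out the embeddings supposed above. We show that they satisfy $n\le(a+1)(c-1)$. As the two factors sum to $m$, this contradicts $n>m^2/4$.

\smallskip\noindent\textsf{Case 1.} No white vertex lies in a gap interior to $O$. Apply Lemma~\ref{lem:excess} to all white vertices. Since $\theta\le c-1$, the $n-2(c-1)$ vertices counted there are ordinary, and each has positive excess by Lemma~\ref{lem:ordinary}. Hence $n-2(c-1)\le(a-1)(c-1)$, as required.

\smallskip\noindent\textsf{Case 2.} Some white vertex $y$ lies in a gap interior to $O$. It splits $O$ into a first part $O_1$ and a second part $O_2$. Choose $y$ to maximize $x=\min\{|O_1|,|O_2|\}$. Then $1\le x\le c/2<0.4m$. At most $2x$ gaps interior to $O$ contain white vertices, and none is heavy. So they have total weight at most $4\theta x$.

Let $h$ and $h+1$ be central gaps, and suppose that their weights are at least $|O_1|$ and $|O_2|$, respectively. Pair gap $h$ with $O_1$, the vertex $v_{h+1}$ with $y$, and gap $h+1$ with $O_2$. Lemma~\ref{lem:twist} gives a twist of $c+1$ edges. These edges cross all $a-1$ edges of the twist of Lemma~\ref{lem:cover} for $h$ and $h+1$. Together they form a twist of size $m$, which is impossible.

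Consequently, a central gap has weight at most $c-x-1$ whenever both neighboring gaps are central and have weight at least $0.4m$. This applies to $m/2-o(m)$ gaps. Using Lemma~\ref{lem:ordinary} for the others, we obtain
\[n\le(a+1)(c-1)-\big(m/2-o(m)\big)x+2\theta+4\theta x<(a+1)(c-1).\]
\qed
\end{proof}

\subsection{Book Crossing Numbers}\label{sse:cr}

The passage from the threshold to crossing numbers is due to de Klerk, Pasechnik, and Salazar~\cite{KPS}, who used it for $k\le6$. We repeat their short argument.

\begin{corollary}\label{cor:cr}
Let $k$ be sufficiently large, and let $\ell=\lfloor(k+1)^2/4\rfloor$. For every positive integer $n$, written as $n=x\ell+y$ with integers $x\ge0$ and $0\le y<\ell$,
\[\nu_k(K_{k+1,n})=\ell\binom x2+xy.\]
\end{corollary}
\begin{proof}
The right-hand side counts the pairs lying in a common class when $n$ objects are divided into $\ell$ classes as evenly as possible.

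Given a $k$-page book drawing, join two white vertices if an edge at one crosses an edge at the other on a common page. By Theorem~\ref{thm:exact}, the resulting graph has no independent set of size $\ell+1$. By Tur\'an's theorem, it has at least the stated number of edges. Different edges of this graph account for different crossings.

Conversely, take the $k$-page embedding of $K_{k+1,\ell}$ from Lemma~\ref{lem:basic} with $s=1$. In it, each white vertex has two edges on one page and one edge on every other page. Replace $y$ of the white vertices by $x+1$ consecutive copies each, and the others by $x$ copies each, keeping the pages of their edges. Two copies of the same vertex cause exactly one crossing on a common page, and there are no others. \qed
\end{proof}

\section{Open Problems}

Three questions are left open. (i)~Does Theorem~\ref{thm:exact} hold for every $m$? The first case not covered by~\cite{KPS} is $m=8$. (ii)~What is the exact value of $N(m,s)$ for fixed $s\ge2$ and large $m$? (iii)~For which $n$ with $m\ll n\ll m^{3/2}$, if any, is the constant $1/3$ in Theorem~\ref{thm:third} best possible?

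\end{document}
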